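# KMS spectra of nonamenable, Kazhdan, solvable and large groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Vaes realized arbitrary closed subsets of $\mathbb R$ as KMS spectra for actions of two kinds of infinitely generated groups. We show that every finitely generated nonamenable group realizes every closed set whose boundary does not contain $0$, and that infinite groups with property (T) realize no other sets. We also determine all KMS spectra of finitely generated solvable groups and of large groups. Finally, we extend their theorem on minimal actions with unique KMS states, and prove the converse of their theorem on subexponential growth.

## 1. Introduction

Let a countable group $G$ act on a compact metrizable space $X$. Let $\Omega:G\times X\to\mathbb R$ be a continuous cocycle, so that $\Omega_{gh}=\Omega_g\circ h+\Omega_h$, where $\Omega_g=\Omega(g,\cdot)$. A probability measure $\mu$ is *$\beta$-conformal* if
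$$\int (f\circ g)\,e^{\beta\Omega_g}\,d\mu=\int f\,d\mu\qquad(f\in C(X),\ g\in G).$$
Such a measure exists if and only if the flow on $C(X)\rtimes_rG$ defined by $\Omega$ has a $\beta$-KMS state. If all $\beta$-conformal measures are essentially free, they correspond bijectively to the $\beta$-KMS states [CV, Lemmas 2.2 and 2.4].

The set of $\beta$ admitting a conformal measure is closed and is called the *KMS spectrum*. Let $\mathcal S(G)$ be the family of all KMS spectra of $G$, as $X$ and $\Omega$ vary.

### Previous results

To my knowledge, the best results on $\mathcal S(G)$ are those of Christensen and Vaes [CV]. The case $G=\mathbb Z$ was treated earlier in [CT].

* **(A)** If all finitely generated subgroups of $G$ have subexponential growth, every spectrum is $\{0\}$, $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$.
* **(B1)** If $\Lambda$ is an infinite direct sum of nontrivial finite groups, one minimal topologically free action of $\Lambda\wr\mathbb Z$ realizes every closed set containing $0$, with unique KMS states.
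* **(B2)** One free minimal action of $\mathbb F_\infty$ realizes every closed set not containing $0$, with unique KMS states.

None of the groups in (B1) and (B2) is finitely generated. There are also strong realization theorems for general flows on simple C\*-algebras [BEH, ET, EST, Ne]. Those flows come from classification theory, and the theorems do not address cocycles of a prescribed group.

### New results

**Theorem 1.** Let $G$ be a finitely generated nonamenable group.

(a) Every closed set $K\subset\mathbb R$ with $0\notin\partial K$ belongs to $\mathcal S(G)$. One free action of $G$ on the Cantor set realizes all closed $K$ with $0\notin K$. A second one realizes all closed $K$ with $0\in\operatorname{int}K$.

(b) If $G$ has property (T), then $\mathcal S(G)=\{K\subset\mathbb R\text{ closed}:0\notin\partial K\}$.

By (b), the family of sets in (a) is the largest possible. Nonamenability is also necessary, since every spectrum of an amenable group contains $0$.

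**Theorem 2.** If $G$ is finitely generated and virtually solvable, but not virtually nilpotent, then $\mathcal S(G)=\{K\subset\mathbb R\text{ closed}:0\in K\}$.

The next theorem contains (B1) and (B2), with all their conclusions. A group is *large* if a finite index subgroup surjects onto $\mathbb F_2$.

**Theorem 3.** (a) Let $\Lambda$ be a countably infinite amenable group with a free, minimal, uniquely ergodic action on a compact metrizable space $X$. The minimal topologically free action $\Lambda\wr\mathbb Z\curvearrowright X^{\mathbb Z}$ realizes every closed $K\ni0$, with a unique $\beta$-KMS state for each $\beta\in K$.

(b) If $G$ is countable and large, then $\mathcal S(G)$ consists of all closed sets. If $G$ is also residually finite, it has two free minimal actions on the Cantor set that realize all closed $K\ni0$ and all closed $K\not\ni0$ respectively, with a unique $\beta$-KMS state for each $\beta\in K$.

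Actions as in (a) exist for every countably infinite amenable $\Lambda$ [We]. In particular (a) covers $\mathbb Z\wr\mathbb Z$. Part (b) covers $\mathbb F_n$ for $2\le n\le\infty$, hyperbolic surface groups, and nonabelian right-angled Artin groups.

**Theorem 4.** Let $G$ be finitely generated.

(a) If $G$ has exponential growth, it has a spectrum other than the four sets in (A).

(b) Suppose $G$ is not supramenable, for example because it contains a free subsemigroup of rank two. For every closed $L\subset\mathbb R$ and $\varepsilon>0$ there is $K\in\mathcal S(G)$ with $K\cap[\varepsilon,\infty)=L\cap[\varepsilon,\infty)$.

Minimality and uniqueness of KMS states are claimed only in Theorem 3. I do not know whether they can be added to Theorems 1 and 2.

## 2. Reductions

A *system* is a compact Hausdorff $G$-space, not necessarily metrizable, with a continuous cocycle. Equivalently, it is a unital commutative C\*-algebra with an action and a cocycle, and conformal measures are then states. We often use $L^\infty(Y)$ with a measurable cocycle such that each $\Omega_g$ is bounded. The spectrum of a system is closed by weak\* compactness. Every $\beta$-conformal measure satisfies
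$$\int e^{\beta\Omega_g}\,d\mu=1\qquad(g\in G).\tag{1}$$

**Lemma 2.1.** Let $G$ be countably infinite.

1. The spectrum of any system is the spectrum of a cocycle for a free action on the Cantor set.
2. If $Q$ is a quotient of a finite index subgroup of $G$, then $\mathcal S(Q)\subset\mathcal S(G)$.
3. If $\beta$ is in the spectrum and $t$ is an invariant continuous function, then $t$ is almost everywhere constant for some $\beta$-conformal measure.
4. Suppose $G$ preserves a $\sigma$-finite measure on $Y$. Then $\beta$ is in the spectrum of $L^\infty(Y)$ if and only if there are probability densities $\varphi_i$ with $\|\varphi_i\circ g-e^{\beta\Omega_g}\varphi_i\|_1\to0$ for all $g$. Every weak\* cluster point of such a sequence is $\beta$-conformal.

*Proof.* 1. Replacing $C(X)$ by the bounded Borel functions does not change the spectrum $K$. So we may assume that $X$ is totally disconnected.

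If $\beta\notin K$, Hahn–Banach gives finitely many real $f_j\in C(X)$ and $g_j\in G$ with
$$\sum_j\big((f_j\circ g_j)e^{\beta\Omega_{g_j}}-f_j\big)>0\quad\text{on }X.$$
This inequality persists near $\beta$, so countably many such inequalities exclude all of $\mathbb R\setminus K$. The functions in them, and all $\Omega_g$, descend to a totally disconnected metrizable factor. This factor has spectrum $K$.

By [HM], $G$ has a free action on the Cantor set with an invariant probability measure. Taking the product with it does not change the spectrum.

2. Actions and cocycles pull back along surjections. Now let $H\le G$ have a finite left transversal $R\ni e$, and let $X$ be an $H$-system. If $gr=r'h$ with $r,r'\in R$ and $h\in H$, put $g(r,x)=(r',hx)$, with cocycle $\Omega(h,x)$. The conformal measures of this induced system on $R\times X$ are exactly the products of the uniform measure with those of $X$. Note that induction also preserves freeness and minimality.

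3. Take an extreme conformal measure.

4. The statement on cluster points is immediate. For the converse we use Day's argument. Approximate a conformal state weak\* by densities. The differences $\varphi\circ g-e^{\beta\Omega_g}\varphi$ tend to $0$ weakly in $L^1$. For each finite set of $g$, convex combinations make them tend to $0$ in norm. ∎

## 3. Nonamenable groups: proof of Theorem 1

By Kesten's theorem, after taking a convolution power, there is a symmetric probability measure $p$ on $G$ with finite generating support $S\ni e$ such that
$$Pf(x)=\sum_sp(s)f(sx)$$
has norm at most $1/8$ on $\ell^2(G)$. The same formula defines $P$ on any $G$-space. Put $D=|S|$. Let $|\cdot|$ be the word length for $S$, and $d(x,y)=|xy^{-1}|$. Balls of radius $r$ have at most $D^r$ points.

### 3.1 A one-point spectrum

**Proposition 3.1.** There is a system with spectrum $\{1\}$.

*Proof.* Take a compact $G$-space $W$ with no invariant probability measure. By Markov–Kakutani there is a probability measure $\nu$ on $W$ with $\nu=\sum_sp(s)\,s^{-1}\nu$. Since $s^{-1}\nu\le\nu/p(s)$ and $S$ is symmetric, $\nu$ is quasi-invariant and each $c_g=\log(dg^{-1}\nu/d\nu)$ is bounded. Moreover,
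$$\sum_sp(s)e^{c_s}=1.$$
Consider $L^\infty(W,\nu)$ with the cocycle $c$. It has the $1$-conformal state $\nu$, and it has no invariant state.

Suppose $\mu$ is $\beta$-conformal with $\beta\ne0,1$. By Jensen's inequality, $\sum_sp(s)e^{\beta c_s}$ is everywhere $\le1$ if $0<\beta<1$, and everywhere $\ge1$ otherwise. Equality holds only where all $c_s$ vanish. By (1), the integral of this function is $1$. So $c_s=0$ $\mu$-almost everywhere for all $s\in S$. Then $\mu$ is invariant, a contradiction. ∎

### 3.2 A bounded spectrum containing a neighbourhood of zero

We construct an invariant random landscape on $G$ with disjoint "hills" $u_+$ and "valleys" $u_-$. Its logarithmic height will have exponential moments, which gives conformal measures for small $|\beta|$. Property (d) below prevents the hills from having summits, and this will exclude large $|\beta|$.

**Lemma 3.2.** There are a probability measure preserving action $G\curvearrowright(Y,\nu)$, an integer $R$, and measurable functions $u_\pm,m_\pm\ge0$ such that:

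* (a) $\|Pf\|_2\le\frac18\|f\|_2$ whenever $f\in L^2(\nu)$ has integral zero;
* (b) $u_\pm\in L^1(\nu)$, $\ u_+u_-=0$, $\ m_\pm\le u_\pm$, and $\nu(m_\pm>0)>0$;
* (c) $u_\pm-m_\pm\le Pu_\pm\le u_\pm+1$;
* (d) $\max_{|g|\le R}\,m_\pm\circ g\ge2m_\pm$.

*Proof.* **A sparse tree.** Put $b=4D^2$, and let $\mathcal T$ be the rooted tree of finite words in $b$ letters. Benjamini and Schramm proved that the binary tree embeds bi-Lipschitz into every bounded degree graph with positive Cheeger constant [BS]. In particular it embeds into $(G,d)$.

Encode the $b$ letters by distinct binary words of equal length, each followed by a long block of zeros. For any prescribed $L$, this gives a Lipschitz map $\iota:\mathcal T\to G$ with $d(\iota v,\iota v')\ge L\,d_{\mathcal T}(v,v')$. A ball of radius $n$ then contains at most $(b+2)^{2n/L}$ points of the image. Fix $L$ so large that
$$\text{every ball of radius }n\ge1\text{ contains at most }2^n\text{ points of }\iota(\mathcal T).\tag{2}$$
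Let $R$ be a Lipschitz constant for $\iota$. After a right translation, $\iota(\emptyset)=e$.

**Random copies of the tree.** Fix $N\ge1$. Declare each $z\in G$ a *root* independently with probability $b^{-N}$, and give it an independent fair sign. A root $z$ carries *particles* $(z,v)$, for $v\in\mathcal T$ with $|v|<N$. Such a particle has position $\iota(v)z$, level $N-|v|$, and the sign of $z$. The expected number of level $n$ particles at a given site is $b^{-n}$, for $1\le n\le N$.

Call a particle of level $n$ *blocked* if, for some $k\ge n$, a particle of level $k$ with a different root lies within distance $2k$ of it. Call a particle *kept* if neither it nor any of its ancestors is blocked. Given that $z$ is a root, a specified particle of $z$ of level $n$ is blocked with probability at most
$$\sum_{k\ge n}D^{2k}b^{-k}=\tfrac43\,4^{-n}.$$
These bounds sum to $4/9$ over $n\ge1$. So each particle is kept with conditional probability at least $1/2$.

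Associate the ball $B(y,n)$ to a particle of level $n$ at $y$. Kept particles with different roots have disjoint balls. In particular, each site carries at most one kept particle. Summing over the kept particles of sign $\pm$, with position $y$ and level $n$, define random functions on $G$ by
$$m_\pm=\sum2^n\delta_y,\qquad u_\pm=\sum2^n\sum_{k=0}^{n-1}P^k\delta_y.$$
Then $u_+u_-=0$ and $m_\pm\le u_\pm$. Also
$$Pu_\pm-u_\pm+m_\pm=\sum2^nP^n\delta_y.$$
At a given site, only particles of one root contribute to the right side. By (2), at most $2^n$ of them have level $n$. Since $P^n\delta_y\le8^{-n}$, the right side lies between $0$ and $\sum_{n\ge1}2^n2^n8^{-n}=1$. This proves the inequalities in (c).

We further have
$$\mathbb E\,u_\pm(e)\le\sum_nn2^nb^{-n}\le2,\qquad\mathbb P\big(m_\pm(e)\ge1\big)\ge\frac1{4b},$$
where the second bound counts kept particles of level $1$. The parent of a kept particle is kept. So the inequality in (d) holds at the site $e$ unless $e$ is a root, which has probability $b^{-N}$.

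**The limit.** Let $\nu_N$ be the law of $(u_\pm,m_\pm)$ on $Y=([0,\infty)^4)^G$, with the action $(gy)(x)=y(xg)$. From now on, $u_\pm$ and $m_\pm$ denote the four coordinates at $e$.

Each $\nu_N$ is a factor of a Bernoulli shift. The mean zero Koopman representation of a Bernoulli shift is contained in a multiple of the regular representation. So $\nu_N$ satisfies (a).

The first moment bound makes $(\nu_N)$ tight. Let $\nu$ be a weak limit of a subsequence. The inequality $\|Pf-\int f\|_2\le\frac18\|f-\int f\|_2$ passes to the limit for bounded continuous $f$, and extends to $L^2(\nu)$ by density. The first moment bound passes to the limit by lower semicontinuity. All the events considered above are closed, so the portmanteau theorem gives the rest of (b), (c) and (d). ∎

**Proposition 3.3.** There is a system whose spectrum is bounded and contains $[-1,1]$.

*Proof.* In the setting of Lemma 3.2, put
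$$w=\frac{1+u_+}{1+u_-}=u_++\frac1{1+u_-},\qquad\Omega_g=\log\frac{w\circ g}{w}.$$
By (c), $p(s)(1+u_\pm\circ s)\le2(1+u_\pm)$ for $s\in S$. Hence each $\Omega_g$ is bounded, and we obtain a system $L^\infty(Y,\nu)$.

If $|\beta|\le1$, then $w^\beta\le1+u_++u_-$ is integrable. The normalization of $w^\beta\nu$ is then $\beta$-conformal.

Now let $\beta\ge2$ satisfy $2^\beta>D^R$. We show that $\beta$ is not in the spectrum. Exchanging the two signs replaces $w$ by $1/w$, so this also excludes $-\beta$.

Suppose $\beta$ is in the spectrum. Taking square roots in Lemma 2.1(4) gives unit vectors $\xi_i\ge0$ in $L^2(\nu)$ with
$$\|\xi_i\circ g-e^{\beta\Omega_g/2}\xi_i\|_2\to0\qquad(g\in G).\tag{3}$$

*Step 1.* Put $a=m_+/w$, so that $0\le a\le1$ by (b). By (d),
$$2^\beta a^\beta\le\sum_{|g|\le R}(a\circ g)^\beta e^{\beta\Omega_g}.$$
Integrating against $\xi_i^2$ and using (3) gives $2^\beta\int a^\beta\xi_i^2\le D^R\int a^\beta\xi_i^2+o(1)$. So $\int a^\beta\xi_i^2\to0$. Hölder's inequality and (3) then give
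$$\|(a\circ g)\,\xi_i\|_2\to0\qquad(g\in G).\tag{4}$$

*Step 2.* Let $\xi$ be a weak cluster point of $(\xi_i)$. Then $\xi\circ g=e^{\beta\Omega_g/2}\xi$ and $a\xi=0$. So $\{\xi=0\}$ is invariant and has positive measure. The action is ergodic by (a), hence $\xi=0$. Therefore $\int\xi_i\,d\nu\to0$, and (a) gives
$$\limsup_i\|P^n\xi_i\|_2\le8^{-n}.\tag{5}$$

*Step 3.* By (c) and Jensen's inequality,
$$P^nu_+\ge u_+-\sum_{k<n}P^km_+,\qquad P^n\Big(\frac1{1+u_-}\Big)\ge\frac1{1+u_-+n}\ge\frac1{(n+1)(1+u_-)}.$$
Hence $P^nw/w\ge\frac1{n+1}-r_n$, where
$$r_n=\sum_{k<n}\sum_gp^{*k}(g)\,(a\circ g)\,e^{\Omega_g}.$$
Since $\beta/2\ge1$, another use of Jensen's inequality gives
$$\sum_gp^{*n}(g)\,e^{\beta\Omega_g/2}\ge(P^nw/w)^{\beta/2}\ge(n+1)^{-\beta/2}-\tfrac\beta2\,r_n.$$
Multiply by $\xi_i$. By (3), the left side differs from $P^n\xi_i$ by $o(1)$ in $L^2$. By (4), $\|r_n\xi_i\|_2\to0$. Thus
$$\liminf_i\|P^n\xi_i\|_2\ge(n+1)^{-\beta/2},$$
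which contradicts (5) for large $n$. ∎

### 3.3 Proof of Theorem 1

(a) By Lemma 2.1(1) and the two propositions, there are free Cantor systems $(Z,c)$ with spectrum $\{1\}$, and $(X_0,\Omega^0)$ with bounded spectrum $K_0\supset[-1,1]$. Let $C$ be a Cantor set with the trivial action.

Let $K$ be closed with $0\notin K$. The set $T=\{0\}\cup\{1/\beta:\beta\in K\}$ is compact, so there is a continuous surjection $t:C\to T$. On $Z\times C$ use the cocycle $(g,z,x)\mapsto t(x)c(g,z)$. By Lemma 2.1(3), $\beta$ is in the spectrum exactly when $\beta t_0=1$ for some $t_0\in T$. So the spectrum is $K$.

Now let $0\in\operatorname{int}K$. Choose $\lambda>0$ with $\lambda^{-1}K_0\subset K$. On $X_0\sqcup(Z\times C)$, use $\lambda\Omega^0$ on the first piece, and a cocycle with spectrum $K\setminus(-\lambda^{-1},\lambda^{-1})$ on the second. The spectrum is the union of the two spectra, which is $K$.

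(b) Suppose the spectrum contains $0$. We show that it contains a neighbourhood of $0$. Take an ergodic invariant probability measure $\nu$. Property (T) has two standard consequences [BHV]:

* By Delorme's theorem, there is a real $F\in L^2(\nu)$ with $\Omega_g=F\circ g-F$ almost everywhere.
* There is $\kappa>0$ with $\nu(SA)\ge(1+\kappa)\nu(A)$ whenever $\nu(A)\le1/2$. This is the Kazhdan inequality applied to $1_A-\nu(A)$.

We apply the usual deduction of concentration from expansion. Put $M=1+\max_{s\in S}\|\Omega_s\|_\infty$. Then $S\{F>r+M\}\subset\{F>r\}$ modulo null sets. For $r$ above a median of $F$, this gives
$$\nu(F>r+M)\le(1+\kappa)^{-1}\nu(F>r).$$
The same holds for $-F$. So $e^{\beta F}$ is integrable for small $|\beta|$, and the normalization of $e^{\beta F}\nu$ is $\beta$-conformal. ∎

## 4. Solvable groups: proof of Theorem 2

Every spectrum contains $0$ by amenability. Fix a closed set $K\ni0$. We must realize it.

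**Reduction to affine groups.** We use a theorem of Groves, proved in [Br, §§4–5]. It says that a finitely generated solvable group that is not virtually nilpotent has a finite index subgroup mapping onto a group $\Gamma$ of affine maps $x\mapsto ax+t$ of a field, with $\Gamma$ not virtually nilpotent. By Lemma 2.1(2) it suffices to treat $\Gamma$.

The group $B$ of translations in $\Gamma$ is nontrivial. The group $A$ of linear parts is finitely generated and infinite, so it contains an element $a_0$ of infinite order. We may take the field to be finitely generated. By Tits's lemma [Br, §2], it embeds in a local field so that $|a_0|\ne1$. After inverting and conjugating, we may assume that $|a_0|<1$ and that $x\mapsto a_0x$ belongs to $\Gamma$.

Let $V$ be the closure of $B$ in the local field. It is a nonzero $A$-invariant closed subgroup. If $x\mapsto ax+t$ belongs to $\Gamma$, its commutator with $x\mapsto a_0x$ shows that $(1-a_0)t\in B$. So $t=\sum_{j\ge0}a_0^j(1-a_0)t$ belongs to $V$.

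**Digits.** We define nested partitions of $V$ into *cells* of level $j\ge0$, constants $q>1$ and $b\ge2$, and functions $\epsilon_j:V\to\{0,1\}$ for $j\ge1$.

* *Archimedean case.* The identity component of $V$ is open and $a_0$-invariant, and $a_0$ contracts. So $V$ is connected, and $V\cong\mathbb R^d$ with the Euclidean norm, where $d\in\{1,2\}$. The cells of level $j$ are the triadic cubes of side $3^{-j}$, and $q=b=3$. Put $\epsilon_j(z)=1$ exactly when the $j$-th ternary digit of the fractional part of the first coordinate of $z$ is $1$.
* *Nonarchimedean case.* Put $q=|a_0|^{-1}$ and $V_j=\{z\in V:|z|\le q^{-j}\}=a_0^jV_0$. The cells of level $j$ are the cosets of $V_j$, and $b=[V_0:V_1]$. In each cell of level $j-1$, let $\epsilon_j$ be the indicator of one of its $b$ subcells.

Put $s_n=\epsilon_1+\dots+\epsilon_n$. For every $C$ there is $C'$, independent of $n$, such that
$$|z-z'|\le Cq^{-n}\ \Longrightarrow\ |s_n(z)-s_n(z')|\le C'.\tag{6}$$
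In the nonarchimedean case, $z$ and $z'$ share a cell of level $n-O(1)$. In the archimedean case, passing to the next triadic interval turns trailing $2$s into $0$s and changes at most one other digit. It therefore changes $s_n$ by at most $1$. This is the property behind the classical ternary doubling measures.

Normalize Haar measure so that cells of level $0$ have mass $1$. On such a cell the $\epsilon_j$ are independent with mean $1/b$. So $e^{\beta\epsilon_j}$ has mean $e^{\beta\theta(\beta)}$, where
$$\theta(\beta)=\frac1\beta\log\frac{e^\beta+b-1}b,\qquad\theta(0)=\frac1b.$$
By strict convexity of $\beta\theta(\beta)$, the function $\theta$ is an increasing homeomorphism $\mathbb R\to(0,1)$.

**The system.** Let $K'$ be a countable dense subset of $K$. Give $Y=V\times A\times\theta(K')$ the product of Haar and counting measures. If $g^{-1}(x)=a'x+t'$, put
$$g(z,a,\eta)=(z+at',\,aa',\,\eta).$$
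This is a measure preserving action of $\Gamma$. Define
$$n(a)=\max\big(0,\lfloor-\log_q|a|\rfloor\big),\qquad H(z,a,\eta)=s_{n(a)}(z)-\eta\,n(a),\qquad\Omega_g=H\circ g-H.$$
For fixed $g$, the difference $n(aa')-n(a)$ is bounded. So $\Omega_g$ is bounded where $n(a)=0$. Where $n(a)\ge1$ we have $q^{-n(a)-1}<|a|\le q^{-n(a)}$, so $\Omega_g$ is bounded by (6).

Let $X$ be the closed invariant subset of the Gelfand space of $L^\infty(Y)$ on which $1/(1+n(a))$ vanishes. We show that $(X,\Omega)$ has spectrum $K$. Lemma 2.1(1) then finishes the proof.

**The spectrum contains $K$.** It suffices to treat $\beta\in K'$. Put $\eta=\theta(\beta)$ and fix a cell $Q$ of level $0$. Then $\int_Qe^{\beta H(z,a,\eta)}dz=1$ for every $a$.

Choose Følner sets $F_i\subset A$, translated so that $\min_{F_i}n\to\infty$. Put $E_i=Q\times F_i\times\{\eta\}$, and consider the probability densities
$$\varphi_i=|F_i|^{-1}e^{\beta H}1_{E_i}.$$
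We claim that for each $g$, the $\varphi_i$-mass of $\{y\in E_i:gy\notin E_i\}$ tends to $0$. There are two ways to leave $E_i$.

* The event $aa'\notin F_i$ has mass tending to $0$, by the Følner property.
* The event $z+at'\notin Q$ is eventually empty in the nonarchimedean case. In the archimedean case, it forces the first $n(a)-O(1)$ digits of some coordinate of $z$ to be all $0$ or all $2$. Under $e^{\beta H}dz$ these digits are independent with a fixed nondegenerate law. So the mass again tends to $0$.

Apply the claim to $g$ and $g^{-1}$. Since $\Omega_g$ is bounded, we get $\|\varphi_i\circ g-e^{\beta\Omega_g}\varphi_i\|_1\to0$. A cluster point of $(\varphi_i)$ is a $\beta$-conformal measure supported on $X$.

**The spectrum is contained in $K$.** Let $\beta\ne0$ be in the spectrum. By Lemma 2.1(3), there is a $\beta$-conformal $\mu$ for which the coordinate $\eta$ equals a constant $\eta_0\in\theta(K)\cup\{0,1\}$.

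Let $U$ be the closed unit ball of $V$, and put $\kappa=-\log_q|a_0|>0$. For an integer $r\ge1$, choose a Borel map $t\mapsto\tilde t$ from $U$ to a finite subset of $B$, with $|t-\tilde t|\le|a_0|^r$. Define $g_t\in\Gamma$ by $g_t^{-1}(x)=a_0^rx+\tilde t$. Let $p_r$ be the law of $g_t$ for $t$ uniform in $U$. It has finite support.

Take $y=(z,a,\eta)$ with $n=n(a)\ge1$, and put $n'=n(aa_0^r)=n+\kappa r+O(1)$. Here and below, constants are independent of $y$, $t$ and $r$. Two uses of (6) give
$$\Omega(g_t,y)=(s_{n'}-s_n)(z+at)-\eta\,(n'-n)+O(1).$$
The ball $z+aU$ is covered by $O(1)$ cells of level $n$, and it contains a cell of level $n+O(1)$. On each of these cells, $e^{\beta(s_{n'}-s_n)}$ has mean $e^{\beta\theta(\beta)(n'-n)+O(1)}$. Therefore
$$\sum_gp_r(g)\,e^{\beta\Omega_g}=\exp\big(\kappa r\beta(\theta(\beta)-\eta)+O(1)\big)$$
on $\{n(a)\ge1\}$, and hence on $X$. By (1), the left side has $\mu$-integral $1$. Letting $r\to\infty$ gives $\theta(\beta)=\eta_0$, so $\beta\in K$. ∎

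## 5. Minimal actions: proof of Theorem 3

We use the wreath product mechanism of [CV, Proposition 4.7]. The main new ingredient is Lemma 5.1. It replaces their realization lemma, which is specific to direct sums of finite groups.

Let $\Lambda\curvearrowright X$ be as in Theorem 3(a). Its invariant measure $\nu$ is nonatomic and has full support. Write $(\partial A)_g=A\circ g-A$. All functions are real valued, and $\|\cdot\|$ is the supremum norm.

### 5.1 Prescribing exponential moments

**Lemma 5.1.** Let $\Lambda_1=\Lambda,\Lambda_2,\dots$ be subgroups of $\Lambda$ acting uniquely ergodically on $X$, and let $v\in C_0(\mathbb R)$. There are a continuous cocycle $\omega:\Lambda\times X\to\mathbb R$, a function $U\in C(X)$, and probability measures $(m_\beta)_{\beta\in\mathbb R}$ such that:

* for all $j$ and $\beta$, $m_\beta$ is the unique $\beta$-conformal measure for the restriction of $\omega$ to $\Lambda_j$;
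* $\int e^{\beta U}dm_\beta=e^{\beta v(\beta)}$ for all $\beta$.

*Proof.* For a compactly supported probability measure $\sigma$ on $\mathbb R$, put $L_\sigma(\beta)=\beta^{-1}\log\int e^{\beta t}d\sigma(t)$. This extends to a continuous nondecreasing function on $[-\infty,\infty]$, whose end values are the minimum and maximum of $\operatorname{supp}\sigma$. Pointwise convergence and monotonicity give the following fact.

$(*)$ If $\sigma_k\to\sigma$ weakly, and all $\sigma_k$ are supported in the convex hull of $\operatorname{supp}\sigma$, then $L_{\sigma_k}\to L_\sigma$ uniformly.

For a bounded measurable function $A$ on $X$, write $L_A=L_{A_*\nu}$.

**Step 1.** *For $A\in C(X)$ and $\varepsilon>0$ there is a finite $F\subset\Lambda$ such that, for all $B\in C(X)$,*
$$\|L_{A+B}-L_A-L_B\|\le\varepsilon+\max_{g\in F}\|(\partial B)_g\|.$$

By unique ergodicity, the empirical laws of $(A(gx))_{g\in F}$ converge to $A_*\nu$ along Følner sets $F$, uniformly in $x$. By $(*)$ we can choose $F$ so that $|F|^{-1}\sum_{g\in F}e^{\beta A(gx)}$ is within a factor $e^{\varepsilon|\beta|}$ of $e^{\beta L_A(\beta)}$, for all $x$ and $\beta$. The estimate follows by replacing $B(gx)$ with $B(x)$ in
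$$\int e^{\beta(A+B)}d\nu=\int\frac1{|F|}\sum_{g\in F}e^{\beta A(gx)+\beta B(gx)}\,d\nu(x).$$

**Step 2.** *Let $r\in C([-\infty,\infty])$, let $F\subset\Lambda$ be finite, and let $\varepsilon>0$. There are $E,u\in C(X)$ with*
$$\|u\|\le\|r\|,\qquad\|L_{E+u}-L_E-r\|\le\varepsilon,\qquad\|(\partial E)_g\|,\ \|(\partial u)_g\|\le\varepsilon\quad(g\in F).$$

Approximating $r$ without increasing its norm, we may assume that it is Lipschitz, and constant on $(-\infty,-M]$ and on $[M,\infty)$. Let $I=[-2M,2M]$. Let $\sigma_{k,\beta}$ be the probability measure on $I$ with density proportional to $e^{-k(t-\beta)^2/2}$. We claim that, as $k\to\infty$,
$$\beta^{-1}\log\int e^{\beta r}\,d\sigma_{k,\beta}\longrightarrow r(\beta)\quad\text{uniformly in }\beta.\tag{7}$$
For $|\beta|\le2M$, the error is at most a constant times $\int|t-\beta|\,d\sigma_{k,\beta}(t)$, which tends to $0$ uniformly. For $\beta\ge2M$, comparing densities on $[-2M,M]$ and $[3M/2,2M]$ gives $\sigma_{k,\beta}([-2M,M])\le6e^{-kM\beta/8}$. Hence
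$$\Big|\int e^{\beta(r(t)-r(\beta))}d\sigma_{k,\beta}(t)-1\Big|\le6e^{\beta(2\|r\|-kM/8)},$$
which tends to $0$ uniformly for $\beta\ge2M$. The case $\beta\le-2M$ is symmetric. This proves (7).

Fix $k$ large. If $\zeta:X\to I$ has law $\sigma_{k,0}$, and $E=k\zeta$, $u=r\circ\zeta$, then $L_{E+u}-L_E$ is the left side of (7). By $(*)$, it therefore suffices to find a continuous $\zeta:X\to I$ whose law is arbitrarily close to $\sigma_{k,0}$, with $\|(\partial\zeta)_g\|$ arbitrarily small for $g\in F$.

Given $\delta>0$, choose a finite $F'$ with $|F'g\,\triangle\,F'|\le\delta|F'|$ for $g\in F$. The orbit relation is $\nu$-hyperfinite [OW]. So it has a finite subrelation for which $F'x$ lies in the class of $x$ with probability at least $1-\delta$. As $\nu$ is nonatomic, there is a measurable $\zeta_0$ with law $\sigma_{k,0}$ that is constant on these classes. Choose a continuous $\zeta_1:X\to I$ with $\|\zeta_1-\zeta_0\|_1\le\delta$, and put
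$$\zeta=\frac1{|F'|}\sum_{h\in F'}\zeta_1\circ h.$$
Then $\|\zeta-\zeta_0\|_1\le(1+4M)\delta$, and $\|(\partial\zeta)_g\|\le2M\delta$ for $g\in F$. This proves Step 2.

**Step 3.** The continuous cocycles form a Fréchet space, with seminorms $\|\omega_g\|$. Fix a complete metric on it, and a metric for the weak\* topology on probability measures. We construct functions $A_n,U_n\in C(X)$ and decreasing closed neighbourhoods $\mathcal N_n$ of $\partial A_n$. Write
$$r_n=v-(L_{A_n+U_n}-L_{A_n}).$$
Start with $A_0=U_0=0$, and let $\mathcal N_0$ be the whole space.

Given stage $n-1$, apply Step 1 to $A_{n-1}$ and to $A_{n-1}+U_{n-1}$. Then apply Step 2 to $r_{n-1}$, with $F$ containing both resulting finite sets. Put $A_n=A_{n-1}+E$ and $U_n=U_{n-1}+u$. Taking $\varepsilon$ small and $F$ large, we obtain
$$\|r_n\|\le2^{-n},\qquad\|U_n-U_{n-1}\|\le\|r_{n-1}\|,\qquad\partial A_n\in\operatorname{int}\mathcal N_{n-1}.$$

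For each $\Lambda_j$, the only $\beta$-conformal measure of $\partial A_n$ is the normalization $m^n_\beta$ of $e^{\beta A_n}\nu$. Conformality is a closed condition in $(\omega,\beta,\mu)$. By compactness, we can choose $\mathcal N_n\subset\mathcal N_{n-1}$ of diameter at most $1/n$ with the following property. For $\omega\in\mathcal N_n$, $|\beta|\le n$ and $j\le n$, every $\beta$-conformal measure for $\omega|_{\Lambda_j}$ is within $1/n$ of $m^n_\beta$.

Put $\omega=\lim\partial A_n\in\bigcap_n\mathcal N_n$ and $U=\lim U_n$. Every cluster point of $(m^n_\beta)_n$ is $\beta$-conformal for $\omega$. Every $\beta$-conformal measure for $\omega|_{\Lambda_j}$ is the limit of $(m_\beta^n)_n$. This gives existence and uniqueness of $m_\beta$. Finally,
$$\int e^{\beta U}dm_\beta=\lim_n\int e^{\beta U_n}dm^n_\beta=\lim_ne^{\beta(v(\beta)-r_n(\beta))}=e^{\beta v(\beta)}.\qquad∎$$

### 5.2 Proof of Theorem 3(a)

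Take $\omega$, $U$ and $m_\beta$ from Lemma 5.1. The cocycle $\omega'=\omega+\partial U$ has, for each $\Lambda_j$, the unique $\beta$-conformal measure $m'_\beta=e^{\beta U-\beta v(\beta)}m_\beta$.

Put $Y=X^{\mathbb Z}$. The group $\Lambda\wr\mathbb Z$ is generated by the shift $(\tau y)_n=y_{n+1}$ and by the elements $\lambda_n$, which act as $\lambda\in\Lambda$ on coordinate $n$. Define
$$\Xi(\tau,y)=U(y_1),\qquad\Xi(\lambda_n,y)=\begin{cases}\omega'(\lambda,y_n),&n\le0,\\ \omega(\lambda,y_n),&n>0.\end{cases}$$
These formulas respect the relations of $\Lambda^{(\mathbb Z)}$ and the relations $\tau\lambda_n=\lambda_{n-1}\tau$. So they define a continuous cocycle. Put
$$M_\beta=\prod_{n\le0}m'_\beta\times\prod_{n>0}m_\beta.$$
Let $\chi:\Lambda\wr\mathbb Z\to\mathbb Z$ be the quotient map with $\chi(\tau)=1$. Checking on generators gives
$$\frac{d\gamma^{-1}M_\beta}{dM_\beta}=\exp\big(\beta\,\Xi_\gamma-\beta v(\beta)\chi(\gamma)\big).\tag{8}$$

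Applying [CV, Lemma 2.7] one coordinate at a time gives the following fact.

$(**)$ Let $Z$ be compact metrizable, and let $\Lambda_j^{(\mathbb Z)}$ act on the second factor of $Z\times Y$ with cocycle $\Xi$. Then every $\beta$-conformal measure has the form $\vartheta\times M_\beta$.

By (8) and $(**)$, the spectrum of $\Xi$ is $\{\beta:\beta v(\beta)=0\}$, and the conformal measure is unique. Given a closed $K\ni0$, take
$$v(\beta)=\frac{\operatorname{dist}(\beta,K)}{1+\beta^2}.$$
The spectrum is then $K$.

The subgroup $\Lambda^{(\mathbb Z)}$ already acts freely and minimally. If $\chi(\gamma)=k\ne0$, a fixed point of $\gamma$ satisfies $y_{n+k}=y_n$ for all large $n$. This is an $M_\beta$-null event, since $m_\beta$ has full support and so is not a point mass. Hence each $M_\beta$ is essentially free. It follows that the action is topologically free and that the KMS states are unique. ∎

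### 5.3 Proof of Theorem 3(b)

Use §5.2 with $\Lambda=\mathbb Z$ acting on a Sturmian subshift $X$, and with $\Lambda_j=j\mathbb Z$. Here $X$ is a Cantor set, and each $j\mathbb Z$ acts freely, minimally and uniquely ergodically.

We construct two fixed actions $\Gamma\curvearrowright W$ of finitely generated groups on Cantor sets, one for $0\in K$ and one for $0\notin K$. For each such closed $K$, there will be a cocycle with the following property.

$(\dagger)$ Every finite index normal subgroup $\Gamma'$ of $\Gamma$ acts minimally and has spectrum $K$, with unique conformal measures.

**The case $0\in K$.** Take $\Gamma=\mathbb Z\wr\mathbb Z$, $W=Y$, and $v$ as in §5.2. A normal subgroup of index $k$ contains $(k\mathbb Z)^{(\mathbb Z)}$ and $\tau^k$. So $(\dagger)$ follows from (8) and $(**)$.

**The case $0\notin K$.** Choose a continuous $\psi:\mathbb R\to[0,1]$ that vanishes near $0$ and satisfies $\psi^{-1}(1)=K$. Put $v(\beta)=\psi(\beta)\beta^{-1}\log2$. Then $v\in C_0(\mathbb R)$, and $\beta v(\beta)=\log2$ exactly for $\beta\in K$.

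Let $\mathsf V$ be Thompson's group of prefix replacements of $Z=\{0,1\}^{\mathbb N}$. It is finitely generated, infinite and simple [CFP]. If $g$ replaces the prefix $w$ of $z$ by $w'$, put $c(g,z)=|w|-|w'|$. This is a continuous cocycle, and the uniform measure $\vartheta_0$ has Radon–Nikodym derivatives $2^{c_g}$.

Put $\Gamma=\mathsf V*\langle t\rangle$, where $t$ has infinite order and acts trivially on $Z$. Let $\lambda$ generate $\Lambda=\mathbb Z$. Define a cocycle $\pi:\Gamma\times Z\to\mathbb Z\wr\mathbb Z$ by $\pi(g,z)=\tau^{c(g,z)}$ for $g\in\mathsf V$, and $\pi(t,z)=\lambda_0$. On $W=Z\times Y$, put
$$\gamma(z,y)=(\gamma z,\pi(\gamma,z)y),\qquad\Omega(\gamma,(z,y))=\Xi(\pi(\gamma,z),y).$$

A normal subgroup $\Gamma'$ of index $k$ contains $\mathsf V$ and $t^k$. For every $n\in\mathbb Z$ and $z\in Z$, there is $g\in\mathsf V$ with $c_g=n$ on a clopen neighbourhood of $z$. The element $g^{-1}t^kg\in\Gamma'$ acts trivially on $Z$, and on that neighbourhood
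$$\pi(g^{-1}t^kg,\cdot)=\tau^{-n}\lambda_0^k\tau^n=\lambda_n^k.$$

It follows that every closed $\Gamma'$-invariant set is invariant under $(k\mathbb Z)^{(\mathbb Z)}$ acting on the second factor. Since $\mathsf V$ is minimal on $Z$, the group $\Gamma'$ is minimal on $W$.

It also follows, by $(**)$, that every $\Gamma'$-conformal measure has the form $\vartheta\times M_\beta$. By (8), this product is conformal exactly when $\vartheta$ has Radon–Nikodym derivatives $e^{\beta v(\beta)c_g}$ for $g\in\mathsf V$. Permutations of prefixes of equal length force $\vartheta=\vartheta_0$. The condition then reads $\beta v(\beta)=\log2$. This proves $(\dagger)$.

**Passing to $G$.** Finite index subgroups of $\mathbb F_2$ have arbitrarily large rank. So some finite index subgroup $H\le G$ has a surjection $\phi:H\to\Gamma$. Lemma 2.1(2) now shows that $\mathcal S(G)$ contains all closed sets.

Suppose $G$ is residually finite. Choose decreasing finite index normal subgroups $H_j$ of $H$ with trivial intersection, and put $\widehat H=\varprojlim H/H_j$. The diagonal action of $H$ on the Cantor set $\widehat H\times W$ is free. Give it the cocycle pulled back from $W$.

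A closed invariant subset of $(H/H_j)\times W$ is determined by its intersection with $\{e\}\times W$, which is $\phi(H_j)$-invariant. Likewise, a conformal measure is determined by its restriction to that fibre, which is $\phi(H_j)$-conformal after normalization. Conversely, the product of the uniform measure with a $\Gamma$-conformal measure is conformal. By $(\dagger)$, each $(H/H_j)\times W$ is therefore minimal and has spectrum $K$, with unique conformal measures.

These properties pass to the inverse limit $\widehat H\times W$. They also pass to the induced $G$-action, as in Lemma 2.1(2). That action is free, so its KMS states are unique. ∎

## 6. Growth: proof of Theorem 4

Fix a finite symmetric generating set $S\ni e$, and put $d(x,y)=|xy^{-1}|$. In both parts, existence of conformal measures comes from Patterson's method of approaching a critical exponent.

(a) Consider $\ell^\infty(G)/c_0(G)$ with the cocycle $\Omega(g,x)=|x|-|gx|$. Let $\delta>0$ be the exponential growth rate. By submultiplicativity, the sphere of radius $n$ has at least $e^{\delta n}$ points. So $\sum_xe^{-\beta|x|}$ is finite for $\beta>\delta$ and tends to infinity as $\beta\downarrow\delta$. A cluster point of the normalized weights $e^{-\beta|x|}$ is thus a $\delta$-conformal state vanishing on $c_0(G)$.

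On the other hand, each $x\ne e$ has a neighbour $sx$ with $\Omega(s,x)=1$. By (1), every $\beta$ in the spectrum satisfies $e^\beta\le|S|$. The spectrum contains a positive number and is bounded above, so it is none of the four sets in (A).

(b) By [KMR, Theorem 1.1], a non-supramenable group admits an injective Lipschitz map from $\mathbb F_2$. Hence there is an injective Lipschitz map $\iota$ from the tree of finite binary words into $G$. Put
$$T=\{0\}\cup\{1/\beta:\beta\in L,\ \beta\ge\varepsilon\},$$
which is compact. Choose $C$ with $e^{\varepsilon C}>|S|$. On $G\times T$, put $m(\iota(v),t)=2^{-t|v|}$, and $m=0$ elsewhere. Define
$$w(x,t)=\max_{y\in G}m(y,t)e^{-Cd(x,y)},\qquad\Omega_g=\log\frac{w\circ g}w,\qquad a=\frac mw\in[0,1].$$
Then $|\Omega_g|\le C|g|$. Let $K$ be the spectrum of $\ell^\infty(G\times T)$ modulo the closed ideal generated by the indicators of the sets $\{x\}\times T$.

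Let $\beta_0\in L$ with $\beta_0\ge\varepsilon$, and put $t=1/\beta_0$. For $\beta>\beta_0$,
$$\sum_v2^{-\beta t|v|}\le\sum_xw(x,t)^\beta\le\sum_v2^{-\beta t|v|}\sum_ge^{-\beta C|g|}<\infty.$$
The left side tends to infinity as $\beta\downarrow\beta_0$. As in (a), we get $\beta_0\in K$.

Conversely, let $\beta\in K$ with $\beta\ge\varepsilon$. Take a $\beta$-conformal state $\mu$ for which $t$ equals a constant $t_0\in T$. Wherever $a<1$, one step towards a maximizing $y$ multiplies $w$ by $e^C$. Hence
$$1\le a^\beta+e^{-\beta C}\sum_{s\in S}e^{\beta\Omega_s},$$
and (1) gives $\mu(a^\beta)\ge1-|S|e^{-\beta C}>0$.

For $i\in\{0,1\}$ and $g\in G$, let $E_{i,g}=\{\iota(v):\iota(vi)=g\,\iota(v)\}$. Only finitely many of these sets are nonempty. Conformality gives
$$\mu(a^\beta1_{gE_{i,g}})=2^{-\beta t_0}\,\mu(a^\beta1_{E_{i,g}}).$$
For each $i$, the sets $E_{i,g}$ partition the image of $\iota$. The sets $gE_{i,g}$ together partition that image minus the root. Summing over $i$ and $g$ gives $\mu(a^\beta)=2^{1-\beta t_0}\mu(a^\beta)$. So $\beta t_0=1$, and $\beta\in L$.

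In both parts, Lemma 2.1(1) gives a free action on the Cantor set with the same spectrum. ∎
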